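# Position, width and shape of the jumps in the three-boson spectrum between three and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly bound three-body states are very different in three (3D) and two (2D) dimensions. When one dimension is squeezed at fixed dimer energy $-\kappa^2$, numerical calculations show trimer energies that move between plateaus in sharp jumps. We solve this problem analytically for three identical bosons with one periodic dimension of length $L$, in the limit $\kappa\to0$. Each jump is tied to a scattering length $a_n<0$ at which a 3D Efimov trimer reaches the three-atom threshold. It occurs at $L\simeq2|a_n|W_n$, where $W_n$ is the Lambert function of $1/(2\kappa|a_n|)$, and we obtain the first correction exactly. Its relative width is proportional to $(\kappa a_n)^2W_n^4$, with a coefficient that we find in closed form for high Efimov states. The shape of the jumps is given by a single function of the 2D problem.

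## I. Introduction

Three bosons with resonant short-range interactions show clearly how binding depends on dimensionality. In 3D they form the infinite geometric series of Efimov trimers [1]. In 2D only two trimers are found, at $16.52$ and $1.27$ times the dimer energy [2]. Efimov states have been observed in cold gases [3,4], where both the interaction and the trap can be tuned, and it is natural to ask how one spectrum turns into the other.

Yamashita *et al.* [5] studied this question by making one dimension periodic and solving the Skorniakov–Ter-Martirosian (STM) equation numerically. They found plateaus in the ratio of trimer to dimer energy, separated by sharp jumps. They estimated that a jump occurs when the radius of the periodic dimension matches the size of a trimer. Sandoval *et al.* [6] found the same pattern for unequal masses, and both works compare it to the Zel'dovich rearrangement [7]. Analytical results exist for non-integer dimension [8], for two particles with a compact dimension [9], and for trimers much smaller than a periodic box [10]. To our knowledge, the position, width and shape of the jumps have not been derived.

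Here we derive all three, together with the plateaus, in the model of Ref. [5] at small dimer energy. The results are Eqs. (19)–(21). They show that the size estimate misses a factor that diverges as the dimer energy vanishes, and they quantify how sharp the jumps are.

The closest physical picture is due to Levinsen, Massignan and Parish [11]. For a harmonic trap they found numerically an avoided crossing of 3D-like and 2D-like trimers near the first triatomic resonance, and they anticipated one at every such resonance. We prove that the resonances control the jumps in the periodic model. Two of our ingredients also have precedents. The zero-energy 3D equation was solved exactly in Refs. [12,13]. The inverse cube of a logarithm that we meet in 2D appears in the zero-energy expansion of Liang, Yu and Tan [14].

## II. Dimer and trimer equations with a periodic dimension

We set $\hbar$ and the boson mass to one and take zero total momentum. Momenta along the periodic axis are $q_z=2\pi m/L$ with integer $m$. Scalar products use the measure $\int_L d^3q=(2\pi/L)\sum_m\int d^2q_\perp$. For scattering length $a$ and trimer energy $E_3=-\lambda^2$ we write

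$$\alpha=-1/a,\qquad k=\sqrt{\lambda^2+\tfrac34q^2},\qquad h=p^2+q^2+\vec p\cdot\vec q .$$

If the spectator is in mode $m$, the relative wave function of the pair acquires a factor $(-1)^m$ around the periodic dimension, as usual for a moving pair [15]. The sum over images gives the inverse two-body T-matrix, up to normalization, as

$$d(\vec q)=\alpha+k+\eta(\vec q),\qquad \eta=-\sum_{j\ne0}\frac{(-1)^{mj}e^{-k|j|L}}{|j|L}=\frac2L\ln\left[1-(-1)^me^{-kL}\right].\tag{1}$$

The dimer energy $E_2=-\kappa^2$ therefore obeys

$$2\sinh(\kappa L/2)=e^{-\alpha L/2},\tag{2}$$

which is the result of Ref. [5] when $L$ is identified with $2\pi R$. The STM equation [16] for a square-integrable spectator function $f$, subtracted at momentum $\mu$ [5,17], is

$$\Gamma f\equiv d\,f-\int_Ld^3p\,K(\vec q,\vec p)f(\vec p)=0,\qquad K=\frac1{\pi^2}\left[\frac1{\lambda^2+h}-\frac1{\mu^2+h}\right].\tag{3}$$

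We use $\mu=1$ unless stated otherwise. Reference [5] uses the even-$m$ form of Eq. (1) for all modes. In our results that choice would change only the constant $Z$ in Eq. (20).

Since $\partial d/\partial\lambda^2=(2\pi^2)^{-1}\int_Ld^3p\,(\lambda^2+h)^{-2}$, we have

$$\Big\langle f,\frac{\partial\Gamma}{\partial\lambda^2}f\Big\rangle=\frac1{6\pi^2}\int_L d^3p\int_L d^3q\,\frac{|f(\vec p)+f(\vec q)+f(-\vec p-\vec q)|^2}{(\lambda^2+h)^2}>0.\tag{4}$$

Moreover $d>0$ for $\lambda>\kappa$, and $\Gamma=d$ at $\lambda=\mu$. For $\kappa<\lambda<\mu$, the number of trimers below $-\lambda^2$ thus equals the number of eigenvalues larger than one of the Birman–Schwinger operator

$$B=d^{-1/2}Kd^{-1/2}.\tag{5}$$

Below, $\lesssim$ denotes an inequality up to a constant that is uniform in the limit considered. We repeatedly use $0\le K\lesssim P^{-2}(1+P^2)^{-1}$ with $P^2=p^2+q^2$. Each momentum derivative adds a factor $P^{-1}$ to this bound.

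## III. Efimov resonances in the three-dimensional limit

In 3D and at zero energy, Eq. (3) becomes

$$\left(\alpha+\tfrac{\sqrt3}2q-K_0\right)\phi=0,\tag{6}$$

where $K_0$ is the kernel at $\lambda=0$. It is Hilbert–Schmidt, so solutions with $\alpha>0$ occur at discrete values $\alpha_1>\alpha_2\ge\dots$. The $a_n=-1/\alpha_n$ are the triatomic resonances. We take $\phi$ real and define the dimensionless strength

$$c_n=\frac{\pi\alpha_n^3\,\phi(0)^2}{\int d^3q\,\phi^2}.\tag{7}$$

The kernel is positive, so by the Perron–Frobenius theorem $\alpha_1$ is nondegenerate and $c_1>0$. We will show that both properties also hold for all large $n$.

For $\mu=\infty$ and $|\mathrm{Re}\,s|<1$, the operator $\frac{\sqrt3}2q-K_0$ multiplies $q^{s-2}$ by $\frac{\sqrt3}2q\,\omega(s)$, where

$$\omega(s)=1-\frac8{\sqrt3}\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}.$$

The only zeros in this strip are the simple zeros $\pm is_0$, with $s_0=1.00624$ [4,18]. Because $\omega(0)<0$, the operator is negative on subspaces of any finite dimension. Shrinking them towards $q=0$ makes the subtraction negligible. Hence there are infinitely many resonances, and $\alpha_n\to0$.

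All solutions of Eq. (6) are $s$ waves. To see this, write $\pi^2K_0=\int_0^\infty d\tau\,(1-e^{-\tau\mu^2})e^{-\tau h}$. The $l$th partial wave of $e^{-\tau\vec p\cdot\vec q}$ is $(-1)^l$ times a power series in $pq$ with nonnegative coefficients. Thus $K_0\le0$ for odd $l$. For even $l\ge2$ the kernel lies between zero and its value at $\mu=\infty$. The Schur test with $q^{-2}$ then gives

$$K_0\le q\int_{-1}^1\frac{P_l(x)\,dx}{\sqrt{1-x^2/4}}\le\left(\frac{2\pi}3-2\right)q<\frac{\sqrt3}2q .$$

We next need the behavior of $\phi$. The Cauchy–Schwarz inequality in Eq. (6) gives $|\phi|\lesssim q^{-1/2}$, and $\partial^N\phi=O(q^{-7/2-N})$ for $q>1$. One more iteration shows that $\phi$ is bounded. Then $|\nabla K_0\phi|\lesssim1+|\ln q|$, so $|\phi(q)-\phi(0)|\lesssim q^{1/2}$. Now write

$$K_0\phi=\phi(0)\left[\sqrt{4\mu^2+3q^2}-\sqrt3\,q\right]+K_0[\phi-\phi(0)].$$

The last term is radial, and its derivatives of order $N\ge2$ are $O(q^{3/2-N})$. At small $q$ we therefore have

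$$\phi(q)=\phi(0)\left[1-\frac{3\sqrt3}{2\alpha_n}q\right]+O(q^{3/2}),\tag{8}$$

and this expansion may be differentiated any number of times.

The function $\phi(q/\xi)$ solves Eq. (6) with parameters $\xi\alpha$ and $\xi\mu$. Pairing it with $\phi$ and letting $\xi\to1$ gives the virial relation

$$\alpha\int d^3q\,\phi^2=\frac{2\mu^2}{\pi^2}\int d^3p\,d^3q\,\frac{\phi(p)\phi(q)}{(\mu^2+h)^2}.\tag{9}$$

We now let $n\to\infty$, in units where $\alpha_n=1$ and $\mu\to\infty$. Normalize $\phi$ so that the maximum of $(1+q)^{7/4}|\phi|$ is one, and let it be attained at $q_n$. Suppose $q_n\to\infty$. The functions $q_n^{7/4}\phi(q_nq)$ are bounded by $q^{-7/4}$ and are locally equicontinuous for $q>0$. A subsequence converges to a nonzero solution $\tilde\phi$ of Eq. (6) with $\alpha=0$ and some $\tilde\mu\in[0,\infty]$. Each case is impossible:

- For $\tilde\mu=0$ the kernel vanishes, so $\tilde\phi=0$.
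- For $\tilde\mu=\infty$, $q^{7/4}\tilde\phi$ is a bounded solution of a convolution equation in $\ln q$. Its symbol $\omega(\frac14+i\tau)$ has no zeros, so $\tilde\phi=0$ by Wiener's lemma.
- For finite $\tilde\mu>0$, $\tilde\phi=O(q^{-15/4})$ at large $q$, and the pairing behind Eq. (9) converges absolutely. The right side of Eq. (9) must then vanish. By the series expansion above it is an integral of a sum of squares. Hence $\int d^3q\,e^{-\tau q^2}\tilde\phi=0$ for all $\tau$, and $\tilde\phi=0$.

So $q_n$ stays bounded. Along subsequences, $\phi$ converges uniformly and in norm to a nonzero solution with $\mu=\infty$.

For such a solution put $y=\sqrt3q/2$ and $\Phi(s)=\int_0^\infty dy\,y^{1-s}\phi$, which is analytic for $\frac14<\mathrm{Re}\,s<2$. Equation (6) becomes $\Phi(s+1)=-\omega(s)\Phi(s)$, and this continues $\Phi$ to $\mathrm{Re}\,s>-\frac34$. Since $\omega$ is even, the product $\Phi(s)\Phi(1-s)$ has period one. It has at most simple poles at $\pm is_0$ modulo integers, and it vanishes as $|\mathrm{Im}\,s|\to\infty$. By Liouville's theorem,

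$$\Phi(s)\Phi(1-s)=\frac{C}{\cosh2\pi s_0-\cos2\pi s}.$$

Parseval's formula on $\mathrm{Re}\,s=\frac12$ gives $\int d^3q\,\phi^2=32Cs_0/(3\sqrt3\sinh2\pi s_0)$. The pole of $\omega$ at $s=1$ gives $\phi(0)=8\Phi(1)/(\sqrt3\pi)$. Finally, $\Phi(1)^2=-\omega(0)\Phi(0)\Phi(1)=-\omega(0)C/(2\sinh^2\pi s_0)$. Combining these,

$$\lim_{n\to\infty}c_n=\frac{2(4\pi-3\sqrt3)}{3\pi s_0}\coth\pi s_0\simeq1.56.\tag{10}$$

The combination $(4\pi-3\sqrt3)\coth\pi s_0$ is familiar from three-body recombination at $a<0$. Equation (10) holds for any choice of eigenfunctions. A degenerate resonance would have one with $\phi(0)=0$, so all sufficiently high resonances are nondegenerate.

## IV. Line shape from the two-dimensional limit

With $\rho=E_3/E_2>1$ and $\vec u=\vec q_\perp/\kappa$, the 2D STM operator is

$$\gamma(\rho)g=\tfrac12\ln\left(\rho+\tfrac34u^2\right)g(\vec u)-\frac1\pi\int\frac{d^2u'\,g(\vec u')}{\rho+h(\vec u,\vec u')}.\tag{11}$$

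It has square-integrable zero modes at the 2D trimer ratios $\beta_j$, which numerically are $\beta_1=16.52$ and $\beta_2=1.27$ [2]. We call every other $\rho>1$ *regular*.

We will show that for regular $\rho$ there is exactly one bounded radial function with

$$\gamma(\rho)\chi_\rho=0,\qquad\lim_{u\to\infty}\chi_\rho(u)\ln^3u=1.\tag{12}$$

It describes the response to a source at large momentum. More precisely, let $T\to\infty$, let $\rho$ tend to a regular value, and let a continuous radial $g$ solve, for $u\le e^T$,

$$\tilde d(u)g(u)-\frac1\pi\int_{u'<e^T}\frac{d^2u'\,g(u')}{\rho+h}=\sigma(u).\tag{13}$$

Assume that

$$\tilde d=\tfrac12\ln(\rho+\tfrac34u^2)+O\big((1+u^2)e^{-2T}\big),\qquad T^2\sigma(0)\to b,\qquad\sigma(u)-\sigma(0)=O(T^{-2}ue^{-T}).$$

We claim that

$$|g(u)|\lesssim\ln^{-3}(2+u),\qquad g\to b\chi_\rho\ \text{locally uniformly}.\tag{14}$$

To prove both statements put $t=\ln u$. For $t\ge0$ we have $\tilde d=t+O(1)$. After angular integration the integral term is $\int dt'X(t,t')g(t')$, where

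$$X=\frac{2u'^2}{\sqrt{(\rho+u^2+u'^2)^2-u^2u'^2}}=2\theta(t'-t)+O(e^{-2|t-t'|})$$

and $\theta$ is the step function. Let $\mathcal L=\tilde d-\int_{t_0}^Tdt'X$. Since $X>0$, any positive $w$ with $\mathcal Lw>|\mathcal Lg|$ on $[t_0,T]$ satisfies $|g|\le w$. One sees this by evaluating both sides where $|g|/w$ is largest.

Take $w=t^{-3}+At^{-4}$. There is a constant $C_0\ge1$, independent of $A$ and of $t_0\ge1$, such that

$$\mathcal Lw\ge tw-2\int_t^Tw\,dt'-C_0w\ge\left(\frac A3-C_0-\frac{C_0A}t\right)t^{-3}+T^{-2}.$$

For $A=6(C_0+1)$ and fixed $t_0\ge6C_0$ this is at least $t^{-3}+T^{-2}$. Let $M=\max_{t\le t_0}|g|$. Then $|\mathcal Lg|\lesssim|\sigma|+Me^{-2t}$, so

$$|g|\lesssim\left(M+T^2\max|\sigma|\right)t^{-3}\qquad(t\ge t_0).\tag{15}$$

Suppose first that $M$ is bounded, and put $Y(t)=\sigma(0)+2\int_t^Tg\,dt'$. Equations (13) and (15) give $tg=Y+O(t^{-3}+T^{-2}e^{t-T})$. Hence

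$$(t^2Y)'=2t(Y-tg)=O(t^{-2}+T^{-1}e^{t-T}).$$

Integrating down from $T$ gives $t^3g=T^2\sigma(0)+O(t^{-1}+e^{t-T})$. The integral term in Eq. (13) is locally equicontinuous. A subsequence of $g$ therefore converges to a solution of $\gamma g=0$ with $t^3g\to b$.

This limit is unique. The difference of two such solutions is $o(w)$. On $[t_0,\infty)$ we compare it with $\epsilon w+C'e^{-3t/2}$, using $\mathcal Le^{-3t/2}\ge e^{-3t/2}$ for large $t_0$. Letting $\epsilon\to0$ shows that the difference is $O(u^{-3/2})$. It is then square integrable, and it vanishes because $\rho$ is regular.

If $M$ were unbounded, $g/M$ would have a nonzero limit with $b=0$, contradicting uniqueness. The same argument excludes nonzero solutions with $\sigma=0$ for large $T$. By the Fredholm alternative, Eq. (13) is then solvable for $\sigma=T^{-2}$, which gives the existence of $\chi_\rho$. This proves Eqs. (12) and (14).

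Now fix a regular $\rho_*$, write $\chi_*=\chi_{\rho_*}$, and let $U_\rho=\gamma(\rho)-\gamma(\rho_*)$. The function $U_\rho\chi_*=O(u^{-2})$ is square integrable, and $\gamma(\rho)^{-1}U_\rho\chi_*=O(1/u)$ by Cauchy–Schwarz. Uniqueness gives $\chi_\rho=\chi_*-\gamma(\rho)^{-1}U_\rho\chi_*$. We define the line shape

$$F(\rho)=\langle\chi_*,U_\rho\chi_*\rangle-\langle U_\rho\chi_*,\gamma(\rho)^{-1}U_\rho\chi_*\rangle,\tag{16}$$

with scalar products in $d^2u$. Substituting the expression for $\chi_\rho$ gives

$$F(\rho)-F(\rho')=\langle\chi_\rho,[\gamma(\rho)-\gamma(\rho')]\chi_{\rho'}\rangle,\tag{17}$$

and therefore

$$\frac{dF}{d\rho}=\frac1{6\pi}\int d^2u\,d^2u'\,\frac{[\chi_\rho(u)+\chi_\rho(u')+\chi_\rho(|\vec u+\vec u'|)]^2}{(\rho+h)^2}>0.\tag{18}$$

Apart from an additive constant, $F$ contains no parameters. It can be singular only at the $\beta_j$, and it increases strictly on every interval of regular values.

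## V. Trimer energies across the crossover

We can now state the results, all for $\kappa\to0$ with $L$ and $\alpha$ related by Eq. (2). Order the ratios $E_3/E_2$ as $\rho_1\ge\rho_2\ge\dots$. Put $\rho_j=1$ when there is no $j$th trimer, and do the same for $\beta_j$.

**Plateaus.** Let $\alpha$ tend to a limit strictly between $\alpha_{n+1}$ and $\alpha_n$. For $n=0$ this means any limit above $\alpha_1$, including infinity. Then the $n$ deepest trimers tend to their 3D energies at the limiting scattering length, and

$$\rho_j\to\infty\quad(j\le n),\qquad\rho_{n+j}\to\beta_j\quad(j\ge1).\tag{19}$$

**Position.** Let $\alpha_n$ be nondegenerate, and define $W_n$ by $W_ne^{W_n}=1/(2\kappa|a_n|)$. For each regular $\rho$ and small enough $\kappa$, there is exactly one length $L_n(\rho)$ with $\alpha$ near $\alpha_n$ at which a trimer has ratio $\rho$. It is

$$L_n(\rho)=2|a_n|\left[W_n-\frac{3\sqrt3}4\frac{Zc_n}{W_n^3}+o(W_n^{-3})\right],\tag{20}$$

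where $Z=\sum_{(j,j')\ne(0,0)}(j^2+jj'+j'^2)^{-2}\simeq7.711$ is the standard triangular lattice sum.

**Width and shape.** For the same resonance and any two regular ratios,

$$\frac{L_n(\rho)-L_n(\rho')}{L_n(\rho)}=(\kappa a_n)^2W_n^4\,\big\{c_n[F(\rho)-F(\rho')]+o(1)\big\}.\tag{21}$$

*Derivation of Eq. (19).* Put $T=\ln(1/\kappa L)$. Equation (2) gives $T\to\infty$ and $\alpha L/2=T+O(e^{-2T})$. Split momentum space into the disc $D=\{m=0,\ q<1/L\}$ and the remainder $H$. Take $\lambda^2=\rho\kappa^2$, with $\rho$ tending to a finite limit above one. We consider the blocks of $B$ in turn.

On $D$ we have $d=(2/L)\tilde d$, where

$$\tilde d=\ln\frac{\sinh(kL/2)}{\sinh(\kappa L/2)}=\ln\frac k\kappa+O(k^2L^2),\qquad\tilde d\ge\ln\frac k\kappa .$$

In the variable $u=q/\kappa$, the $DD$ kernel converges pointwise to the Birman–Schwinger kernel $B_{2D}$ of Eq. (11) and is bounded by it. That kernel is square integrable because $\int^\infty dt/t^2$ converges.

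On $H$ we have $d\ge\alpha-O(1/L)\ge\alpha/2$. Extend functions on $H$ as step functions of $q_z$, which preserves norms. The $HH$ kernel is $\lesssim\alpha^{-1}P^{-2}(1+P^2)^{-1}$. By dominated convergence it tends in Hilbert–Schmidt norm to the Birman–Schwinger kernel $B_{3D}$ of Eq. (6), or to zero if $\alpha\to\infty$.

The squared Hilbert–Schmidt norm of the $DH$ block is at most

$$\int_D\frac{d^3q}d\ \sup_{\vec q\in D}\int_Hd^3p\,\frac{K^2}d\lesssim\frac1{L^2T}\,\frac L\alpha\lesssim T^{-2}.$$

Thus, in norm,

$$B\to B_{2D}\oplus B_{3D}.\tag{22}$$

Here $B_{3D}$ has $n$ eigenvalues above one, and $B_{2D}$ has one for each $\beta_j>\rho$. Counting at every regular $\rho$ gives Eq. (19). At fixed $\lambda>0$ the $DD$ block tends to zero and the $HH$ block tends to the 3D operator at that $\lambda$. This gives the energies of the deep states.

*The spectator function at a jump.* At fixed regular $\rho$, Eq. (22) shows that the count changes by one as $\alpha$ passes a nondegenerate $\alpha_n$. The eigenvalues of $B$ are continuous in $L$, so a length $L_n(\rho)$ exists. Equation (22) also forces $\alpha\to\alpha_n$ there, and hence $L\simeq2T/\alpha_n$.

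The unit eigenvalue of $B$ is then simple, so $f$ can be taken real and is axially symmetric. Normalize $\int d^3q\,\phi^2=1$. By Eq. (22) we can normalize $f$ so that $\|d^{1/2}f\|\lesssim1$ and $f\to\phi$ in norm on $H$. Cauchy–Schwarz gives $\int_D|f|\lesssim L^{-3/2}$. Using it again in Eq. (3) gives $|f|\lesssim q^{-1/2}$ on $H$.

On $D$, Eq. (3) has the form of Eq. (13) with $g=f/T^3$ and $\sigma=LS/(2T^3)$, where

$$S(q)=\int_Hd^3p\,Kf-\frac1{\pi^2}\int_D\frac{d^3p\,f}{1+h}.$$

The first integrand is $\lesssim p^{-5/2}$, so $S(0)\to(K_0\phi)(0)=\alpha_n\phi(0)$. Similarly $|\nabla S|\lesssim L^{1/2}$. The assumptions of Sec. IV therefore hold with $b=\phi(0)$, and on $D$

$$\frac{f(\kappa u)}{T^3}\to\phi(0)\chi_\rho(u),\qquad|f|\lesssim\frac{T^3}{\ln^3(2+u)}\lesssim(1+|\ln qL|)^3.\tag{23}$$

In particular $\int_Df^2=O(L^{-3})$. Inserting these bounds in Eq. (3) shows that $f$ is bounded on $H$, and that $f(\vec y/L)\to\phi(0)$ for each fixed allowed $\vec y\ne0$.

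*Derivation of Eq. (20).* We restrict $\phi$ to the allowed momenta and use $\langle f,\Gamma\phi\rangle=0$. Let $\delta_L=\int_Ld^3p-\int d^3p$. Poisson summation gives $\delta_LK=-2\eta$, up to an exponentially small contribution from the subtraction. With Eq. (6) we obtain

$$\Gamma\phi=(\alpha-\alpha_n)\phi+\eta\,[\phi+2\phi(0)]-\delta_LG_q,\qquad G_q(\vec p)=K(\vec q,\vec p)[\phi(p)-\phi(0)].\tag{24}$$

The omitted terms have norm $O(\lambda+e^{-L})$, which is exponentially small in $L$.

In the second term set $\vec q=\vec y/L$. By dominated convergence, its product with $f$ is $3\phi(0)^2\int_L\eta|_{\lambda=0}+o(L^{-4})$. We insert the image sum (1), with $(-1)^{mj}=e^{iq_zjL/2}$. Poisson summation and $\int d^3q\,e^{iq_zx-rq}=8\pi r/(r^2+x^2)^2$ then give

$$\langle f,\eta[\phi+2\phi(0)]\rangle=-\frac{12\sqrt3\,\pi\phi(0)^2}{L^4}\sum_{j\ne0}\sum_{j'}\frac1{(j^2+jj'+j'^2)^2}+o(L^{-4}).\tag{25}$$

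For the last term, split $G_q$ smoothly into dyadic shells $p\sim r$. By Eq. (8), the $N$th derivative on a shell is $\lesssim r^{1-N}Q_r$, where $Q_r=(q^2+r^2)^{-1}(1+q^2)^{-1}$. A shell with $r<1/L$ contributes $\lesssim r^3Q_r/L$ to $\delta_LG_q$. A shell with $r\ge1/L$ contributes $\lesssim r^4Q_r(rL)^{-6}$, by Poisson summation and six integrations by parts. Hence

$$|\delta_LG_q|\lesssim L^{-4}(q^2+L^{-2})^{-1}(1+q^2)^{-1}.$$

At fixed $q\ne0$, replace the cusp $-p$ in Eq. (8) by $e^{-p}-e^{-p^2}$, for which $\delta_L\simeq16\pi\zeta(4)L^{-4}$. The remainder of $G_q$ is $O(p^{3/2})$ and contributes $O(L^{-9/2})$ by the same shell estimate. Thus

$$L^4\delta_LG_q\to24\sqrt3\,\pi\zeta(4)\,\phi(0)K_0(\vec q,0)/\alpha_n .$$

The bound above allows integration against $f$, with the result $-L^4\langle f,\delta_LG\rangle\to-24\sqrt3\,\pi\zeta(4)\phi(0)^2$. This is exactly the row $j=0$ missing from Eq. (25). Since $\langle f,\phi\rangle\to1$,

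$$\frac{\alpha-\alpha_n}{\alpha_n}=12\sqrt3\,Zc_n\left(\frac{a_n}L\right)^4+o(L^{-4}).\tag{26}$$

Equation (2) gives $L=(2/\alpha)W(\alpha/2\kappa)$ up to exponentially small terms, where $W$ is the Lambert function. Inserting Eq. (26) yields Eq. (20).

*Derivation of Eq. (21).* Let $f$ and $f'$ be solutions with ratios $\rho$ and $\rho'$ at lengths $L$ and $L'=\xi L$, so that $\xi\to1$. Multiplying the momenta of $f'$ by $\xi$ gives a solution at length $L$ with parameters $\xi\alpha'$, $\xi\lambda'$ and $\mu=\xi$. It obeys the same estimates as $f$. We pair each equation with the other solution and subtract:

$$0=(\alpha-\xi\alpha')\langle f,f'\rangle+\frac{\xi^2-1}{\pi^2}\int_Ld^3p\int_Ld^3q\,\frac{f(\vec q)f'(\vec p)}{(1+h)(\xi^2+h)}+\int_{\xi^2\lambda'^2}^{\lambda^2}dx\,\langle f,\partial_x\Gamma f'\rangle.\tag{27}$$

Here $x$ stands for $\lambda^2$ in $\Gamma$. This identity is exact, which lets us resolve differences far smaller than the error in Eq. (20).

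By Eq. (2), the first term is $O(|\xi-1|/L)$. By the virial relation (9), the second is $(\xi-1)[\alpha_n+o(1)]$.

In the third term, all blocks of $\partial_x\Gamma$ other than $DD$ have norm $O(L)$. Indeed $\partial_xd\lesssim L$ on $H$, and $\int_{P>1/L}d^6P\,P^{-8}\lesssim L^2$. The $DD$ block is $2(L\kappa^2)^{-1}\partial_\rho\gamma+O(L)$, and the measure on $D$ is $(2\pi\kappa^2/L)\,d^2u$. The bound in Eq. (23) permits dominated convergence. With Eq. (17), the third term becomes

$$\frac{4\pi\kappa^2T^6}{L^2}\big\{\phi(0)^2[F(\rho)-F(\rho')]+o(1)\big\}.$$

Using $L\simeq2T/\alpha_n$, $T\simeq W_n$ and Eq. (7), we obtain Eq. (21). For $\rho=\rho'$ the third term is $O(\kappa^2T^4|\xi-1|)$, so Eq. (27) forces $\xi=1$. This proves that $L_n(\rho)$ is unique.

*Discussion.* These results fix the fate of each Efimov state under squeezing. Where the resonances are nondegenerate, the $n$th trimer drops to the plateau $16.52$ at $L_n$. If $n\ge2$ it drops to $1.27$ at $L_{n-1}$, and if $n\ge3$ it reaches the atom–dimer threshold at $L_{n-2}$. Three levels thus move together at each jump, and Eq. (21) describes all three with one function.

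The jump radius is $R_n\simeq|a_n|W_n/\pi$. With the universal relation $|a_n|\kappa_n^*\simeq1.51$ [19], where $\kappa_n^*$ is the trimer binding momentum at unitarity, this is $R_n\simeq0.48\,W_n/\kappa_n^*$. The size estimate of Ref. [5] is therefore accurate when $W_n$ is near two, but the jumps drift to infinity as $\kappa\to0$. Their sharpness comes from the factor $(\kappa a_n)^2$, partly offset by the enhancement $T^3$ of the spectator function at small momenta.

In an experiment it is easier to vary $a$ at fixed $L$. Equation (26) then locates the jump, and together with Eq. (2) it shows that $\kappa$ changes across it only by a factor $1+o(1)$. Equation (27) with $\xi=1$ gives the right side of Eq. (21) again, now for the relative change of $|a|$.

Our results are asymptotic at fixed $n$, and the approach to the limit is governed by the logarithm $W_n$, so it may be slow. We have not evaluated $F$ numerically. The number and values of the $\beta_j$ are taken from Ref. [2] and do not enter the derivations. The limit $\rho_j\to1$ does not distinguish an unbound state from one bound by $o(|E_2|)$. We have established nondegeneracy and $c_n>0$ for $n=1$ and for all sufficiently large $n$. For the finitely many others, Eq. (19) holds regardless, while Eqs. (20) and (21) assume nondegeneracy.

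Since $F$ belongs to the 2D problem alone, we expect it to describe the avoided crossings in a harmonic trap [11] as well, with different positions and coefficients. That case and the mass-imbalanced systems of Ref. [6] are left for future work.
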